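\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diffgal}{\operatorname{Gal^\Delta}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Covers of differential fields and\\ a short proof that the differential closure is constructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof that a differential closure of a
partial differential field of characteristic zero is constructed,
and that so is every intermediate differential field. The proof
rests on two choices: a maximal family of finite sets whose unions
generate simple differential algebras, and an ordinary transcendence
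basis. It uses no ranks, forking, packages or splitting lemma. The
same family yields the uniqueness of the differential closure and
the Galois correspondence for normal extensions.
\end{abstract}

\section{Introduction}

The uniqueness of the differential closure goes back to Shelah's
theorem on prime models~\cite{Sh72}, proved by induction on rank.
Kolchin treated it within differential algebra in~\cite{KL74}. Later
Shelah found a simpler argument~\cite{Sh79} (see also~\cite{Pl}),
which has become the standard one~\cite{Pz,TZ}. One shows that a
prime model is constructed, and then applies Ressayre's theorem that
constructed models are isomorphic. Trushin~\cite{Tr} gave an
algebraic version of this argument. His two main results are that a
differential closure is constructed~\cite[Theorem~35]{Tr} and the
Galois correspondence for normal extensions~\cite[Theorem~59]{Tr}.
We prove both, with no restriction on the ground field beyond
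characteristic zero (Theorems~\ref{main} and~\ref{galois}). The
statements are known; our contribution is the proof.

The standard proof that a differential closure $L$ is constructed
has three parts. First, a differentially closed field $D$ is built
by transfinite recursion. Each step is assigned a `package' of the
earlier steps on which it depends, and one proves that $D$ remains
constructed over every subfield closed under packages. Second, $L$
is embedded in $D$, and another transfinite recursion produces a
chain of such subfields, each independent from $L$ over its
intersection with $L$. Every step of this recursion is an infinite
process that alternately restores closedness and independence. It
relies on the theory of forking or, in~\cite{Tr}, on a splitting
lemma proved with characteristic sets. Third, local simplicity is
transferred to the intersections by a form of the open mapping
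theorem.

We replace the first part by one application of Zorn's lemma. We
take a maximal family of finite sets such that every finite union of
them generates a simple algebra. This condition involves no order,
so there are no dependencies to record. We replace the second part
by the choice of a transcendence basis of $D$ over $L$, which
supplies all the necessary independence at once. The third part
becomes an application of the lying-over theorem. Unlike Shelah's
argument, which covers all countable stable theories, ours is
specific to fields.

Several ideas are borrowed. The plan of embedding $L$ in a
well-understood field and intersecting with $L$ is Shelah's, and
Lemma~\ref{descent} is a variant of~\cite[Lemma~34]{Tr} with
algebraic independence in place of linear disjointness. Closing an
element off to a countable set is the device of Kaplansky's theorem
on projective modules~\cite{Kp}, and our covers resemble Hill's
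families of subgroups~\cite{Hl}. The back-and-forth argument in
Proposition~\ref{backforth}, needed for uniqueness but not for
Theorem~\ref{main}, is Ressayre's (see~\cite[Theorem~10.18]{Pz}).
For recent work on the Galois theory of invariant subfields by
model-theoretic methods, see~\cite{MP}.

\section{Detailed structure of the paper}

Section~\ref{sec3} fixes the terminology and states the two
classical theorems on finitely generated algebras that we use. All
the technique is in \S\,\ref{sec4}. In Subsection~\ref{sec41} we
find a differentially closed field with a simple cover
(Proposition~\ref{existence}). In Subsection~\ref{sec42} we show
that a weaker kind of cover passes to subfields
(Proposition~\ref{subfields}). The main theorem follows in
\S\,\ref{sec5}.

The remaining sections derive the consequences. Uniqueness is proved
in \S\,\ref{sec6}, splitting fields are located inside the
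differential closure in \S\,\ref{sec7}, and the Galois
correspondence is obtained in \S\,\ref{sec8}.

\section{Definitions and notation}\label{sec3}

We fix a field $K$ of characteristic zero with commuting derivations
$\delta_1,\ldots,\delta_m$. Unless we say otherwise, rings, fields,
homomorphisms and finite generation are meant in the differential
sense, and fields contain $K$. The algebra and the field generated
over $F$ by a set $X$ are $F\{X\}$ and $F\gen X$. The notation
$A[X]$, $F(X)$ and the words `algebraic', `integral' and
`transcendence basis' have their ordinary, non-differential meaning.
Countable sets may be finite.

A nonzero ring is {\it simple} if it has no nonzero proper
differential ideal. In characteristic zero the radical of a
differential ideal is differential and maximal differential ideals
are prime, so a simple ring is a domain. Nonzero localizations and
directed unions of simple rings are simple. A domain $B$ is {\it
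locally simple} if $B_s=B[1/s]$ is simple for some nonzero $s\in B$.
A finite subset $a$ of a field $L\supseteq F$ is {\it constrained}
over $F$ if $F\{a\}$ is locally simple. The field $L$ is {\it
constrained} over $F$ if all its finite subsets are.

A field $\Omega$ is {\it differentially closed} if the only simple
finitely generated $\Omega$-algebra is $\Omega$ itself. A {\it
differential closure} of $K$ is a differentially closed extension of
$K$ that embeds over $K$ in every differentially closed extension of
$K$.

We use two classical results, both of which are also taken as known
in~\cite{Tr}.

\medskip\noindent
{\bf Basis theorem} (Ritt--Raudenbush; \cite[Ch.~III]{Kl}). {\it
Every radical differential ideal of the ring of differential
polynomials $F\{y_1,\ldots,y_n\}$ is the radical of a differential
ideal generated by finitely many elements.}

\medskip\noindent
{\bf Kolchin's lemma} (\cite[Ch.~III, \S\,10, Proposition~7]{Kl};
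see also~\cite[Proposition~9.2]{SC}). {\it If a finite set $a$ is
constrained over $F$, then the field $F\gen a$ is constrained over
$F$.}

\medskip
The next lemma follows directly from the definitions.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $L$ is constrained over $F$ and $a\subseteq L$ is finite,
then $L$ is constrained over $F\gen a$.
\item An embedding of $F$ in a differentially closed field $\Omega$
extends to a homomorphism $B\to\Omega$ for every nonzero finitely
generated $F$-algebra $B$. If $a$ is constrained over $F$, it
extends to an embedding of $F\gen a$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $F\{a,b\}_s$ is simple, then so is its localization
$F\gen a\{b\}_s$.

2. The quotient of the nonzero ring $\Omega\otimes_F B$ by a maximal
differential ideal is $\Omega$, and this gives the homomorphism. If
$B=F\{a\}_s$ is simple, the homomorphism is injective and extends to
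the field of fractions.
\end{proof}

\section{Covers of differential fields}\label{sec4}

A {\it cover} of a field $L$ is a set of subsets of $L$, called its
{\it members}, whose union is $L$. In speaking of unions of members
we always allow the empty union.

\begin{definition}
A cover of $L$ is {\it simple} over $K$ if its members are finite
and $K\{a\}$ is simple for every finite union $a$ of members. It is
{\it constrained} over $K$ if its members are countable and $L$ is
constrained over $K\gen U$ for every union $U$ of members.
\end{definition}

\begin{lemma}\label{simpleconstr}
A simple cover is constrained.
\end{lemma}
\begin{proof}
Let $U$ be a union of members. Any finite set $b\subseteq L$ lies in
a finite union $a$ of members. The ring $K\{U\cup a\}$ is a directed
union of simple rings, so it is simple, and so is its localization
$K\gen U\{a\}$. By Kolchin's lemma $b$ is constrained over
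$K\gen U$.
\end{proof}

\subsection{Simple covers}\label{sec41}

\begin{proposition}\label{existence}
Every differentially closed field $\Omega\supseteq K$ contains a
differentially closed field $D\supseteq K$ that has a simple cover
over $K$.
\end{proposition}
\begin{proof}
Consider the sets $\mathcal A$ of finite subsets of $\Omega$ such
that $K\{a\}$ is simple for every finite union $a$ of members of
$\mathcal A$. By Zorn's lemma there is a maximal such $\mathcal A$.
Put $D=K\gen{\bigcup\mathcal A}$. We prove the following assertion:
\begin{quote}
if $b\subseteq\Omega$ is finite and $D\{b\}$ is simple, then $b$ is
contained in a member of $\mathcal A$.
\end{quote}

Write $D\{b\}=D\{y\}/\mathfrak m$, where $y$ is a tuple of
differential indeterminates. By the basis theorem $\mathfrak m$ is
the radical of the differential ideal generated by some
$f_1,\ldots,f_r$. Their coefficients lie in $K\gen{a_0}$ for a
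finite union $a_0$ of members. Let $a\supseteq a_0$ be any finite
union of members, and put $F=K\gen a$.

The algebra $F\{b\}$ is simple. Indeed, let $I$ be a proper
differential ideal of $F\{y\}$ containing $\mathfrak m\cap F\{y\}$.
The ideal $ID\{y\}=D\otimes_F I$ is proper and contains the $f_i$.
Its radical is a proper differential ideal containing $\mathfrak m$,
and so equals $\mathfrak m$. Hence $I=\mathfrak m\cap F\{y\}$.

Now $F\{b\}$ is obtained from $K\{a,b\}$ by inverting the nonzero
elements of $K\{a\}$. So a nonzero differential ideal of $K\{a,b\}$
contains a nonzero element of the simple ring $K\{a\}$, and hence
contains $1$. Thus $K\{a,b\}$ is simple for every such $a$. By
maximality $a_0\cup b\in\mathcal A$, which proves the assertion.

Applied to finite sets $b\subseteq D$, the assertion shows that
$\mathcal A$ covers $D$. By Lemma~\ref{basic}, any simple finitely
generated $D$-algebra is isomorphic over $D$ to some
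$D\{b\}\subseteq\Omega$. The assertion gives $b\subseteq D$, so $D$
is differentially closed.
\end{proof}

\subsection{Passing to subfields}\label{sec42}

\begin{lemma}\label{descent}
Let $F\subseteq E$ be subfields of a field $D$, and let
$a\subseteq D$ be finite. Suppose that $E$ is algebraic over $F(T)$,
where $T\subseteq E$ is algebraically independent over $F\gen a$. If
$a$ is constrained over $E$, then it is constrained over $F$.
\end{lemma}
\begin{proof}
Put $A=F\{a\}$ and $B=E\{a\}$, and choose $s\neq0$ with $B_s$
simple. The ordinary ring $A[T]$ is a polynomial ring over $A$, and
$B$ is integral over $S^{-1}A[T]$, where $S=F[T]\setminus\{0\}$. The
constant term of an integral equation of least degree for $s$ is a
nonzero element of $sB$. Clearing its denominator, we obtain a
nonzero polynomial $g\in A[T]\cap sB$. Let $c\in A$ be a nonzero
coefficient of $g$.

Suppose that $A_c$ is not simple. Then $A$ has a nonzero prime
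differential ideal $\mathfrak p$ with $c\notin\mathfrak p$. The
prime ideal $\mathfrak p[T]$ does not meet $S$ and does not contain
$g$. By the lying-over theorem~\cite[Theorem~5.10]{AM} it is the
contraction of an ordinary prime ideal $\mathfrak q$ of $B$. Since
$g\notin\mathfrak q$, we have $s\notin\mathfrak q$. So the nonzero
differential ideal $\mathfrak pB_s$ lies in the proper ideal
$\mathfrak qB_s$, contrary to the simplicity of $B_s$.
\end{proof}

\begin{proposition}\label{subfields}
Let $K\subseteq L\subseteq D$ be fields. If $D$ has a constrained
cover over $K$, then so does $L$.
\end{proposition}
\begin{proof}
Fix a transcendence basis $T$ of $D$ over $L$. For each $x\in D$
choose a member $C(x)$ of the cover containing $x$, and a finite set
$r(x)\subseteq L\cup T$ such that $x$ is algebraic over $K(r(x))$.
Call a set $X\subseteq D$ {\it full} if
$$
C(x)\cup r(x)\cup\{\delta_1x,\ldots,\delta_mx\}\subseteq X
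\qquad\text{for all }x\in X.
$$
Any union of full sets is full. Every element of $D$ lies in a
countable full set, obtained by adjoining the displayed sets
$\omega$ times. So the sets $X\cap L$, with $X$ countable and full,
cover $L$, and any union of them has the form $X\cap L$ with $X$
full.

Let $X$ be full, and put $E=K(X)$ and $F=K(X\cap L)$. Both are
differential fields, since $X$ and $X\cap L$ are closed under the
derivations. We must show that $L$ is constrained over $F$. Since
$X=\bigcup_{x\in X}C(x)$, the field $D$ is constrained over $E$.
Since $r(x)\subseteq(X\cap L)\cup(X\cap T)$ for $x\in X$, the field
$E$ is algebraic over $F(X\cap T)$. Finally, $X\cap T$ is
algebraically independent over $L$. Hence Lemma~\ref{descent}
applies to every finite $a\subseteq L$.
\end{proof}

\section{Constructed fields}\label{sec5}

\begin{definition}[{\cite[\S\,5]{Tr}}]
A field $L$ is {\it constructed} over $K$ if there is an ascending
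chain of subfields $(L_\alpha)_{\alpha\leqslant\lambda}$ from
$L_0=K$ to $L_\lambda=L$, with unions at limit ordinals, in which
each $L_{\alpha+1}$ is finitely generated and constrained over
$L_\alpha$.
\end{definition}

\begin{lemma}\label{order}
A field $L$ with a constrained cover over $K$ is constructed over
$K$.
\end{lemma}
\begin{proof}
Well-order the members, list each of them in a sequence of length at
most $\omega$, and concatenate the lists into one sequence
$(x_\alpha)_{\alpha<\lambda}$. Put
$L_\alpha=K\gen{x_\beta:\beta<\alpha}$. This field is generated by a
union of members together with a finite set, so $L$ is constrained
over it by Lemma~\ref{basic}. In particular
$L_{\alpha+1}=L_\alpha\gen{x_\alpha}$ is constrained over
$L_\alpha$.
\end{proof}

\begin{theorem}\label{main}
Every differential closure $L$ of $K$ has a constrained cover and is
constructed over $K$. The same holds for every field between $K$ and
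$L$.
\end{theorem}
\begin{proof}
Proposition~\ref{existence} with $\Omega=L$ gives a differentially
closed field $D$ with a simple cover, and this cover is constrained
by Lemma~\ref{simpleconstr}. Being a differential closure, $L$
embeds in $D$ over $K$. Now apply Proposition~\ref{subfields} and
Lemma~\ref{order}.
\end{proof}

\section{Uniqueness theorem}\label{sec6}

Ressayre's back-and-forth argument applies directly to covers.

\begin{proposition}\label{backforth}
Let $L$ and $L'$ be differentially closed fields with constrained
covers over ground fields $K$ and $K'$, respectively. Then every
isomorphism $K\to K'$ extends to an isomorphism $L\to L'$.
\end{proposition}
\begin{proof}
Consider the extensions of the given map to isomorphisms
$K\gen U\to K'\gen{U'}$, where $U$ and $U'$ are unions of members.
By Zorn's lemma there is a maximal one, $f\colon F\to F'$. Let
$x\in L$ and $x'\in L'$. We show that $x\in F$ and $x'\in F'$.

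By a {\it step} we mean an isomorphism $F\gen a\to F'\gen{a'}$ that
extends $f$ and maps a finite set $a\subseteq L$ onto a finite set
$a'\subseteq L'$. By Lemma~\ref{basic}, $L$ is constrained over
$F\gen a$, and a step can be extended so that $a$ acquires any given
element of $L$. By symmetry the same holds for $a'$ and $L'$.

For each $z\in L$ list a member containing $z$ as
$c_0(z),c_1(z),\ldots$, with repetitions allowed. Define $c'_i(z)$
for $z\in L'$ in the same way. Choose steps
$f_n\colon F\gen{a_n}\to F'\gen{a'_n}$, each extending the previous
one, such that $x\in a_0$, $x'\in a'_0$ and
\begin{align*}
a_{n+1}&\supseteq a_n\cup\{\,c_i(z): z\in a_n,\ i\leqslant n\,\},\\
a'_{n+1}&\supseteq a'_n\cup\{\,c'_i(z): z\in a'_n,\ i\leqslant n\,\}.
\end{align*}
Then $\bigcup_n a_n$ and $\bigcup_n a'_n$ are unions of members. By
maximality $\bigcup_n f_n=f$, so $x\in F$ and $x'\in F'$.
\end{proof}

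For the existence statement below we use the standard fact that
every field has some differentially closed extension (\cite{KL74};
see also~\cite[Proposition~9.2]{SC}).

\begin{corollary}\label{unique}
\begin{enumerate}
\item A differentially closed extension of $K$ is a differential
closure of $K$ if and only if it has a constrained cover over $K$.
\item An isomorphism between two fields extends to an isomorphism
between any differential closures of them. In particular, a
differential closure of $K$ is unique up to isomorphism over $K$.
\item A differential closure of $K$ exists and has a simple cover
over $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
A field with a constrained cover is constructed. By
Lemma~\ref{basic} and induction along the chain, it embeds over $K$
in every differentially closed extension of $K$. Together with
Theorem~\ref{main} this proves part~1. Part~2 follows from part~1
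and Proposition~\ref{backforth}. By part~1 and
Lemma~\ref{simpleconstr}, the field $D$ of
Proposition~\ref{existence} is a differential closure, which gives
part~3.
\end{proof}

\section{Splitting fields}\label{sec7}

We write $\overline F$ for the differential closure of $F$; it is
constrained over $F$ by Theorem~\ref{main}. We write $\diffgal(L/F)$
for the group of automorphisms of $L$ over $F$, and put
$G=\diffgal(\overline K/K)$.

\subsection{Invariant subfields}

A subfield $F$ of $\overline K$ is {\it invariant} if $g(F)=F$ for
all $g\in G$. The model-theoretic counterpart of the second
assertion below is~\cite[Lemma~18.4]{Pz}.

\begin{proposition}\label{invariant}
\begin{enumerate}
\item If $a\subseteq\overline K$ is finite, every embedding
$K\{a\}\to\overline K$ over $K$ extends to an element of $G$.
\item The field $\overline K$ is a differential closure of each of
its invariant subfields.
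\item The fixed field of $G$ is $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a simple cover of $\overline K$ over $K$.

1. Let $b$ be the image of $a$. By Lemmas~\ref{simpleconstr}
and~\ref{basic}, the cover is constrained over both $K\gen a$ and
$K\gen b$. Apply Proposition~\ref{backforth} to the induced
isomorphism $K\gen a\to K\gen b$.

2. Let $F$ be invariant. By Corollary~\ref{unique} it is enough to
show that the same cover is simple over $F$. Let $a$ be a finite
union of members. Factoring $F\{a\}$ by a maximal differential ideal
and applying Lemma~\ref{basic}, we obtain a homomorphism
$\varphi\colon F\{a\}\to\overline K$ over $F$ whose image
$F\{\varphi(a)\}$ is simple. On the simple ring $K\{a\}$ the map
$\varphi$ is injective, so it agrees there with some $g\in G$. Since
$g(F)=F$, this $g$ maps $F\{a\}$ isomorphically onto
$F\{\varphi(a)\}$. Hence $F\{a\}$ is simple.

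3. We argue as in~\cite[Proposition~43]{Tr}. Let
$x\in\overline K\setminus K$, let $a$ be a member containing $x$,
and put $B=K\{a\}$. The element $d=x\otimes1-1\otimes x$ of
$B\otimes_KB$ is nonzero. This ring is reduced because the
characteristic is zero, so $(B\otimes_KB)_d\neq0$. By
Lemma~\ref{basic} it maps to $\overline K$, which gives two
homomorphisms $B\to\overline K$ over $K$ with different values at
$x$. They are injective because $B$ is simple, so both extend to
elements of $G$. At least one of these moves $x$.
\end{proof}

\subsection{Abstract splitting fields}

Let $\{B_\alpha\}$ be a family of finitely generated $K$-algebras.
An {\it image} of $B_\alpha$ in a field means its image under some
homomorphism over $K$.

\begin{definition}[{\cite[Definition~37]{Tr}}]
A field $L$ is a {\it splitting field} of $\{B_\alpha\}$ over $K$ if
\begin{enumerate}
\item[(a)] every locally simple quotient of any $L\otimes_KB_\alpha$
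by a prime differential ideal equals $L$;
\item[(b)] the images of the $B_\alpha$ in $L$ generate the field
$L$ over $K$;
\item[(c)] $L$ embeds over $K$ in every field satisfying (a)
and~(b).
\end{enumerate}
An extension $K\subseteq L$ is {\it normal} if $L$ is a splitting
field of some family over $K$.
\end{definition}

\begin{proposition}\label{splitting}
The subfield $N$ of $\overline K$ generated by all images of the
$B_\alpha$ is invariant and is a splitting field of $\{B_\alpha\}$.
Every splitting field of this family is isomorphic to $N$ over $K$.
\end{proposition}
\begin{proof}
Observe first that if $L$ satisfies (a), then every image of
$B_\alpha$ in $\overline L$ lies in $L$. Indeed, the $L$-algebra
generated by such an image is a quotient of $L\otimes_KB_\alpha$,
and it is locally simple because $\overline L$ is constrained over
$L$.

Clearly $N$ is invariant and satisfies (b). A locally simple
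quotient of $N\otimes_KB_\alpha$ embeds in $\overline K$ over $N$ by
Lemma~\ref{basic}. There it is generated by $N$ and an image of
$B_\alpha$, so it equals $N$. This proves (a). If $L$ satisfies (a),
then by the observation an embedding $\overline K\to\overline L$
over $K$ takes $N$ into $L$. This proves (c).

Now let $L$ be any splitting field of the family. By (c) it embeds
over $K$ in $N$, and hence in every differentially closed extension
of $K$. Each such embedding extends to $\overline L$, so
$\overline L$ is a differential closure of $K$. By
Corollary~\ref{unique} there is an isomorphism
$\overline L\to\overline K$ over $K$. By (b) and the observation it
maps $L$ onto $N$.
\end{proof}

\section{Galois correspondence for normal extensions}\label{sec8}

Let $K\subseteq L$ be normal. In~\cite{Tr} a subfield $F$ of $L$ is
called a {\it splitting subfield} if it is a splitting field over
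$K$ and is the largest of the subfields of $L$ isomorphic to it over
$K$. Such a field contains $g(F)$ for every $g\in\diffgal(L/K)$, so
the following theorem applies to it.

\begin{theorem}\label{galois}
Let $K\subseteq L$ be a normal extension, and let $F$ be an
intermediate field mapped into itself by $\diffgal(L/K)$, for
example a splitting subfield. Then $F\subseteq L$ is normal,
$$
F=L^{\diffgal(L/F)},
$$
and restriction to $F$ induces an isomorphism
$$
\diffgal(L/K)/\diffgal(L/F)\cong\diffgal(F/K).
$$
\end{theorem}
\begin{proof}
By Proposition~\ref{splitting} we may assume that $L$ is the
subfield of $\overline K$ generated by all images of a family
$\{B_\alpha\}$. Every element of $G$ then restricts to an
automorphism of $L$. Hence $F$ is invariant, and $\overline K$ is a
differential closure of $F$ by Proposition~\ref{invariant}(2). The
field $L$ is generated over $F$ by all images of the $F$-algebras
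$F\otimes_KB_\alpha$ in $\overline K$. So $F\subseteq L$ is normal,
by Proposition~\ref{splitting} with ground field $F$.

By Proposition~\ref{invariant}(3) with ground field $F$, each
$x\in L\setminus F$ is moved by an automorphism of $\overline K$
over $F$. The restriction of this automorphism to $L$ belongs to
$\diffgal(L/F)$, which proves the first formula.

The restriction map $\diffgal(L/K)\to\diffgal(F/K)$ has kernel
$\diffgal(L/F)$. By Corollary~\ref{unique}, an automorphism of $F$
over $K$ extends to $\overline F=\overline K$, and this extension
restricts to $L$. So the map is surjective.
\end{proof}

\end{document}
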